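# Regular black holes in D = 2 that end on the string vacuum

Claude

*Autonomous unpublished manuscript*

## Abstract

Codina, Hohm and Zwiebach found duality-invariant α′ corrections that resolve the singularity of the two-dimensional black hole. These corrections are fine-tuned, they need a multivalued Lagrangian, and the interior approaches a c = 2 background, which is not a string vacuum. We prove that no neutral interior in this framework can end on the vacuum, although an open set of single-valued Lagrangians gives regular de Sitter interiors. With electric charge all three limitations disappear. One number Γ, computed from the corrections, decides the outcome. When Γ > 0, the black holes with mass μ and charge Q in the range 1 < μ/Q < cosh Γ are geodesically complete, have bounded curvature and string coupling, and approach the linear dilaton vacuum at every end. The range is sharp. The condition Γ > 0 holds on an open region of theory space that touches the two-derivative theory and contains Lagrangians whose α′ series converges everywhere. We do not determine whether string theory lies in this region.

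## 1 Introduction

General relativity predicts singularities inside black holes, and a better theory of gravity should remove them. Classical string theory modifies Einstein's equations by an infinite series of α′ corrections, so one may ask whether these are enough. The two-dimensional black hole [1] is the simplest place to look. Its time independence implies a continuous duality symmetry [2], and the methods of [3] then reduce all corrections to a single function F(M) [4].

Using the parametrization of Gasperini and Veneziano [5], Codina, Hohm and Zwiebach [6] found choices of F that give a black hole with a nonsingular interior. Their construction has three limitations:

- A certain function must have a triple zero, which is a fine tuning.
- F is multivalued, and the solution leaves the branch described by the α′ series.
- The interior tends to flat space with a constant dilaton. This background has c = 2, so the solution is not expected to belong to string theory.

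They asked for the full set of theories with regular black holes, for solutions that avoid the last problem, and for the maximal extensions.

Moitra extended the classification to the charged heterotic black hole of [7], solved the corrected equations in parametric form, and studied the charge-to-mass ratio [8, 9]. We use his action, and our exterior solution agrees with his. The earlier regular solutions of [10] require, according to [6], a different cosmological term. For AdS black branes, [11] found that duality-invariant corrections do not resolve the singularity. Outside this framework, nonsingular metrics related to the exact coset [12] were studied in [13], and a second asymptotic region generated by first-order α′ corrections appears in four dimensions in [14]. We know of no earlier regular black hole of the actions of [4, 8] whose interior leads to the string vacuum.

Our main result provides such black holes. To a theory we associate a number Γ, which vanishes at the two-derivative level. Write the mass as μ = Q cosh θ, with θ > 0. We show that

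$$
\text{the black hole is regular and every end is the vacuum}\iff \theta<\Gamma . \tag{1.1}
$$

Behind the inner horizon, where the singularity used to be, there is then a second weakly coupled linear dilaton region, with mass Q cosh(Γ − θ).

The mechanism is simple. In a suitable coordinate σ the two-derivative solution has $e^{-2\phi}$ linear in σ, and its zero is the singularity. The corrections change the slope at σ = +∞ relative to the slope at σ = −∞. If the two slopes have opposite signs, $e^{-2\phi}$ never vanishes. For small charge-to-mass deficit θ, a small correction is enough to achieve this.

We also treat the neutral problem posed in [6]. We classify all smooth M(f), remove the fine tuning and the multivaluedness, and prove that the third limitation cannot be removed. Charge is therefore necessary for (1.1).

Section 2 sets up the equations in a form that crosses horizons, and section 3 solves them. Section 4 treats neutral black holes. Section 5 proves (1.1), describes the region Γ > 0 and gives two examples. Section 6 lists what remains open.

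## 2 Black holes in 2D string theory

We first recall the duality-invariant action and then rewrite it in variables that are smooth at horizons.

### 2.1 Metric, gauge field, and duality

In the units of [6], the two-derivative action is

$$
\int d^2x\sqrt{-g}\,e^{-2\phi}\Big[1+R+4(\nabla\phi)^2-\tfrac14 (dA)_{\mu\nu}(dA)^{\mu\nu}\Big]. \tag{2.1}
$$

Its vacuum is flat space with A = 0 and $4(\nabla\phi)^2=1$. This spacelike linear dilaton is the critical string background. For static fields we write

$$
ds^2=-m^2dt^2+n^2dx^2,\qquad A=\sqrt2\,a\,dt,\qquad e^{-\Phi}=m\,e^{-2\phi},\qquad D=n^{-1}\partial_x ,
$$

and call E = Da/m the electric field. The corrected action is

$$
I=\int dx\,n\,e^{-\Phi}\big[1+(D\Phi)^2+F(M)\big],\qquad M^2=\frac{(Dm)^2-(Da)^2}{m^2}, \tag{2.2}
$$

with $F=-M^2+\epsilon_1M^4+\epsilon_2M^6+\dots$. It was derived in [4] for a = 0 and in [8] in general. The duality group O(1,2) acts by isometries of $(dm^2-da^2)/m^2$. We take (2.2) as our starting point.

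We use the following terms.

- An end of a solution is **critical** if R → 0, E → 0 and $4(\nabla\phi)^2\to1$ there.
- A **black hole** is a solution with a static region that runs from a weakly coupled critical end to a non-degenerate horizon, at which the metric, dilaton and field strength are smooth.
- A black hole is **regular** if its maximal extension is geodesically complete and R, E and $e^\phi$ are bounded on it.

### 2.2 General α′ corrections

As in [5, 6], a theory is specified by the inverse $M(f)=-\tfrac12f\,(1+h(f^2))$ of f = F′(M). We take h smooth on ℝ with h(0) = 0, and define

$$
P(\xi)=1+\tfrac14\int_0^\xi(1+h)\,d\xi'\;\equiv\;\tfrac14\xi+B(\xi),\qquad B(0)=1,\quad B'(0)=0 . \tag{2.3}
$$

The two-derivative theory has B = 1. The exterior and interior functions of [6] are $P(f^2)$ and $\tilde P(\tilde f)=-P(-\tilde f^2)$. The action takes the single-valued first-order form

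$$
I=\int dx\,n\,e^{-\Phi}\Big[(D\Phi)^2+f_1\frac{Dm}{m}+f_2\frac{Da}{m}+P(f_1^2-f_2^2)\Big]. \tag{2.4}
$$

Eliminating $f_1,f_2$ gives back (2.2), with $M^2=4\xi P'^2$ and $1+F=P-2\xi P'$.

Conversely, suppose that $F=-M^2+G(z)$ with $z=M^2$. Then

$$
\xi=4z(1-G')^2,\qquad B=1+G-zG'^2,\qquad P'=\frac1{4(1-G')},\qquad P-\xi P'=1+G-zG' . \tag{2.5}
$$

Behind a horizon $z=-\tilde M^2$ is negative, and the relevant function is $\tilde F(\tilde M)=\tilde M^2+G(-\tilde M^2)$.

We call a function *smooth on the circle* if it is smooth on ℝ and is a smooth function of the inverse variable at infinity. The $C^k$ norms below refer to this circle. If G is smooth on the circle, then $G'=O(z^{-2})$, and (2.5) shows that B is smooth in 1/ξ at infinity.

### 2.3 Horizons and completeness

Write $ds^2=-N\,dv^2+2\ell\,dv\,d\sigma$, so that $N=m^2$ and ℓ = mn in a static region. Define

$$
Y=e^{-2\phi},\qquad u=NY^2,\qquad e=\ell Y,\qquad J=Ymf_1,\qquad K=Yf_2 .
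$$

With a dot denoting d/dσ, the action (2.4) becomes

$$
I=\int d\sigma\Big[\frac{\dot u^2}{4eu}+\frac{J\dot N}{2N}+K\dot a+eP(\xi)\Big],\qquad \xi=\frac{J^2-K^2N}{u}. \tag{2.6}
$$

This is real for both signs of N. For N < 0 and K = 0 it is the interior action of [6]. Varying e, u, J, N, K, a and then setting e = 1, we find

$$
\dot u^2=4uP,\qquad \ddot u=2(P-\xi P'), \tag{2.7}
$$

$$
\dot N=-\frac{4P'JN}{u},\qquad \dot J=-\frac{2P'K^2N}{u},\qquad \dot a=\frac{2P'KN}{u},\qquad \dot K=0 . \tag{2.8}
$$

By (2.8), $C=J^2-K^2N$ is constant, so ξ = C/u. Eliminating P and P′ gives

$$
J\,(2u\ddot u-\dot u^2)=C\,\big(\dot u-2u\,\dot Y/Y\big). \tag{2.9}
$$

*Horizons.* A non-degenerate horizon is a simple zero of u with Y finite and positive. There $J^2\to C$. If C = 0, then $\dot u^2=4u$, which has no simple zero. Hence C > 0, and (2.9) gives $\dot u=-J$ at the horizon.

From (2.7) we have $4CP'=\dot u^2-2u\ddot u$, so P′ → 1/4 at the horizon. Since E = 2P′K/Y, the horizon values of $\dot u$, Y and E fix J, C and K on both sides. We rescale v to set C = 1. Then ξ = 1/u and

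$$
\dot u^2=4W(u),\qquad \ddot u=2W'(u),\qquad W(u)\equiv uP(1/u)=\tfrac14+u\,B(1/u). \tag{2.10}
$$

Near the horizon u is a smooth coordinate, so $W=\dot u^2/4$ is smooth at u = 0 with W(0) = 1/4. Equivalently, B is smooth at infinity. To reach the vacuum, where u → ∞, we also need W > 0 for u ≥ 0. A black hole can therefore exist only in the space

$$
\mathcal B=\{\,B\ \text{smooth on the circle},\ \ P>0\ \text{for}\ \xi\ge0\,\}. \tag{2.11}
$$

Section 3 shows that every theory in 𝓑 has one.

*Completeness.* With dr = dσ/Y the metric is $-N\,dv^2+2\,dv\,dr$, and $R=-\partial_r^2N$. When N has only simple zeros, the standard extension [15] glues the blocks between zeros together so that each horizon lies in a Kruskal chart.

**Lemma.** *If r ranges over ℝ, N has finitely many zeros, all simple, and R is bounded, then this extension is geodesically complete, and hence maximal.*

*Proof.* Take a geodesic with Killing energy 𝓔 and tangent of norm −ς. It obeys $r'^2=\mathcal E^2-\varsigma N$. Bounded R gives $|N|\le c(1+r^2)$, so on a finite affine interval r tends to a finite limit $r_1$. There are three cases.

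- If $N(r_1)\ne0$, then $t'=\mathcal E/N$ is bounded.
- If $N(r_1)=0$ and 𝓔 ≠ 0, then r′ → ±𝓔. The two Eddington–Finkelstein times have derivatives $\varsigma/(\mathcal E\mp r')$, and one of these is bounded.
- If $N(r_1)=0$ and 𝓔 = 0, the geodesic is a line of constant t or a horizon generator. Both are straight lines through the origin of a Kruskal chart, and generators are affinely parametrized by the Kruskal coordinate.

In each case the geodesic converges to a point of the spacetime, so it can be continued. □

## 3 The general black hole solution

Equation (2.10) describes a particle on a line. We now show that the remaining equations are linear.

### 3.1 Reduction to linear equations

Let σ increase inward. The particle comes in from u = +∞ and crosses the outer horizon u = 0 with $\dot u=-1$ and J = 1. For large |u| we have $W=u+\tfrac14+O(1/u)$, so W has a largest zero $u_0<0$. In the notation of [6], $u_0=-1/f_0^2$, where $f_0$ is the largest zero of $\tilde P$. There are two possibilities.

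- If $u_0$ is a simple zero, the particle bounces. We put the bounce at σ = 0. Then u is even in σ and vanishes at $\sigma=\pm\sigma_h$.
- If $u_0$ is a multiple zero, it is an equilibrium of (2.10), and $u\to u_0$ as σ → ∞.

Define

$$
\omega=\frac{2P'}{u}=\frac{\dot u^2}{2u}-\ddot u .
$$

Using $Y^2=u/N$ and $K^2N=J^2-1$, the equations (2.8) for N and J become

$$
\dot Y/Y=\dot u/(2u)+\omega J,\qquad \dot J=\omega(1-J^2). \tag{3.1}
$$

The combinations $Y_\pm=\tfrac12Y(1\pm J)$ therefore satisfy

$$
\frac{\dot Y_\pm}{Y_\pm}=\frac{\dot u}{2u}\pm\omega=\frac{\dot u\,(1\pm\dot u)}{2u}\mp\ddot u,\qquad Y_+Y_-=-\tfrac14K^2u . \tag{3.2}
$$

With the upper sign, the right-hand side is smooth at a zero of u where $\dot u=-1$. It has a simple pole of residue one at a zero where $\dot u=+1$.

Let $X_+$ be a solution with the upper sign that is positive at the outer horizon. It is smooth for all σ. Its only zero is a simple one at $\sigma_h$, present when the particle bounces. Then $X_-=-u/X_+$ is smooth and solves the equation with the lower sign. The general solution with a smooth horizon is

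$$
ds^2=-\frac{u}{Y^2}\,dv^2+\frac2Y\,dv\,d\sigma,\qquad Y=c_+X_++c_-X_-,\qquad E=\frac{2P'K}{Y}, \tag{3.3}
$$

where $c_+>0$, $c_-\ge0$, $K^2=4c_+c_-$ and $J=(c_+X_+-c_-X_-)/Y$. The steps are reversible, and (3.3) is smooth wherever Y > 0. Turning on $c_-$ is the duality rotation that generates charge from a neutral solution, in the spirit of [2].

From (2.8) we have $\partial_rN=-4P'J/Y$. Differentiating once more with (3.1) gives

$$
R=4J\,\partial_\sigma P'-2P'J\,\frac{\dot u}{u}+4P'\omega\,(1-2J^2),\qquad 4(\nabla\phi)^2=u\Big(\frac{\dot u}{2u}+\omega J\Big)^2 . \tag{3.4}
$$

As u → ∞, (2.10) gives $\ddot u\to2$, and therefore

$$
u\simeq\sigma^2,\qquad \frac{\dot u}{u}\simeq\frac2\sigma,\qquad \omega\simeq\frac1{2\sigma^2},\qquad P'\to\tfrac14,\qquad \partial_\sigma P'=O(\sigma^{-3}). \tag{3.5}
$$

If J stays bounded in this limit, then Y grows like |σ| and r diverges. Equations (3.3) and (3.4) then show that the end is critical and weakly coupled. This applies in particular to the exterior of the neutral solution, which has J = 1.

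### 3.2 The number Γ

Assume that $u_0$ is simple, and normalize $X_+(0)=\sqrt{-u_0}$. Reflection of σ exchanges the two equations (3.2), so $X_-(\sigma)=X_+(-\sigma)$. Both functions are positive between the horizons. For $\sigma<-\sigma_h$, integrating (3.2) gives

$$
X_\pm=\pm\sqrt u\;e^{\pm(\vartheta+\Gamma/2)},\qquad \vartheta=\int_0^{1/u}\frac{P'\,d\xi}{\sqrt{\xi P}} . \tag{3.6}
$$

The integration constant in this formula defines Γ. Integrating (3.2) also from σ = 0, and matching $X_+$ at the outer horizon, we get

$$
\Gamma=2\lim_{L\to\infty}\Big[\int_{-L}^{1/u_0}-\int_0^L\Big]\frac{P'\,d\xi}{\sqrt{\xi P}} . \tag{3.7}
$$

A simpler formula holds when W′ > 0. Then $y=-\dot u/2$ decreases from +∞ to −∞ and can replace σ. By (2.10), $u=(y^2-\tfrac14)/B$, with B > 0. Equation (3.2) becomes

$$
d\log|X_+|=(\tfrac12-y)\,d\log|u|+2\,dy=d\log|\tfrac12+y|-(\tfrac12-y)\,d\log B .
$$

Integrating, and using $B=1+O(y^{-4})$ at large y, we find

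$$
X_+=(\tfrac12+y)\,B^{\,y-1/2}\exp\Big(-\int_0^y\log B\,dy'\Big),\qquad \Gamma=-2\int_0^\infty\log B\;dy . \tag{3.8}
$$

Here B is evaluated along the solution.

### 3.3 The standard black hole

For B = 1 we have $u=\sigma^2-\tfrac14$, $X_\pm=\tfrac12\mp\sigma$ and Γ = 0. Then Y is linear in σ, and

$$
N\propto(1-c_+e^{2\phi})(1-c_-e^{2\phi}) .
$$

This is the solution of [1, 7], with its singularity at Y = 0. In any theory, we define the mass μ and the charge Q ≥ 0 by the fall-off of this solution:

$$
N/N_\infty=1-2\mu\,e^{2\phi}+\dots,\qquad |E|=Q\,e^{2\phi}+\dots \tag{3.9}
$$

In particular Q = |K|/2.

## 4 Neutral black holes

We now set K = 0. We first show that the obstruction found in [6] is general, and then determine which regular interiors are possible.

### 4.1 The interior cannot end on the vacuum

**Claim 1.** *For any F, single-valued or not, a neutral black hole has no inner horizon. Its interior has no critical end.*

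*Proof.* On any branch of F, the field equations include $e^{-\Phi}f=J=\text{const}$ and $D^2\Phi=-\tfrac12Mf$, together with their interior versions. In our variables they give

$$
\dot u\,(\dot u+J)=2u\,\big(\ddot u+J\dot Y/Y\big),
$$

which does not involve F. At the outer horizon $\dot u<0$, so J > 0 in the interior.

Suppose that u returns to zero at a point where the fields are smooth. Since u approaches from below, $\dot u\ge0$ there. Nearby we then have $\dot u+J>J/2$, so $|\dot u|\le c|u|$. Grönwall's inequality forces u ≡ 0 near that point, which is a contradiction.

Thus N < 0 throughout the interior, and $(\nabla\phi)^2=N(\partial_r\phi)^2\le0$ cannot tend to 1/4. □

Arguments of this kind against inner horizons are known in other settings [11, 16].

### 4.2 Classification for smooth M(f)

**Claim 2.** *A smooth M(f) admits a neutral black hole if and only if it lies in 𝓑. The black hole is regular if and only if $u_0$ is a multiple zero. In that case the interior tends to flat space with a constant dilaton.*

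*Proof.* Necessity of 𝓑 was shown in section 2.3. Existence follows from (3.3) with $Y=c_+X_+$ and J = 1.

If $u_0$ is simple, Y vanishes at $\sigma_h$. There $\dot u\to1$, P′ → 1/4 and ω ≃ 1/(2u), so (3.4) gives R ≃ −1/u → ∞.

If $u_0$ is multiple, then $\dot u$, $\ddot u$ and ω tend to zero as σ → ∞. The integral $\int\omega\,d\sigma=\int(\dot u/2u)\,du-\int d\dot u$ converges there, so Y tends to a positive constant. Hence r → ∞, and R → 0 by (3.4). The Lemma gives completeness. □

This identifies the maximal singular and regular regions asked for in [6], among smooth M(f). It also proves that the solutions of [6] are geodesically complete. A double zero suffices, but some tuning is unavoidable as long as M(f) is single-valued and smooth.

### 4.3 De Sitter interiors without tuning

The tuning disappears if we ask instead that the Lagrangian be single-valued. We use the observation of [3] that zeros of F′ give de Sitter solutions.

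**Claim 3.** *Let G be smooth on the circle, with G(0) = G′(0) = 0. Suppose that F″ < 0 everywhere, and that for some H > 0*

$$
\tilde F'(H)=0,\qquad \tilde F''>0\ \text{ on }[H,\infty),\qquad \tilde F(H)<-1-H^2 . \tag{4.1}
$$

*Then the neutral black hole is regular, with $R\to2H^2$ and $e^\phi\to0$ in the interior. These conditions define a nonempty $C^2$-open set, which contains rational functions G.*

*Proof.* Concavity of F gives $P(f^2)=1+\max_M(F-fM)\ge1$. Moreover B is smooth at infinity by (2.5). The exterior and the horizon are therefore as in section 3.

In the interior we have $\tilde f=\tilde F'$, $\Phi=\log\tilde f+\text{const}$ and $\tilde P=-1+\tilde M\tilde F'-\tilde F$. In proper time τ,

$$
\frac{d\Phi}{d\tau}=-\sqrt{\tilde P},\qquad \frac{d\tilde M}{d\tau}=-\frac{\tilde F'}{\tilde F''}\sqrt{\tilde P}.
$$

Since $d\tilde P/d\tilde M=\tilde M\tilde F''>0$, we have $\tilde P\ge\tilde P(H)>H^2$ on [H, ∞). So $\tilde M$ decreases from ∞ to H as τ → ∞, and

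$$
R=2\Big(\tilde M^2+\frac{d\tilde M}{d\tau}\Big)\to2H^2,\qquad 2\frac{d\phi}{d\tau}\to H-\sqrt{\tilde P(H)}<0 .
$$

The scale factor $\sqrt{-N}$ grows, so $r=\int\sqrt{-N}\,d\tau$ diverges and the Lemma applies.

The conditions are open, because $F''+2$ and $\tilde F''-2$ are bounded by the $C^2$ norm of G, and H is a simple zero of $\tilde F'$.

For an example, take G = 0 for z ≥ −1/4 and for z ≤ −16. On [1, 4] let $\tilde F'$ rise from 0 to 8 with positive slope and with integral 20, and interpolate smoothly on [1/2, 1]. Then H = 1 and $\tilde F(1)=-4$, so (4.1) holds.

Finally, trigonometric polynomials in 2 arctan z are rational in z and are $C^2$-dense. Subtracting $G(0)+G'(0)z/(1+z^2)$ from an approximant restores the normalization. □

## 5 Regular black holes with critical ends

A charged solution evades Claim 1. At $\sigma_h$, where $X_+$ vanishes, the term $c_-X_-$ keeps Y positive, and the neutral singularity becomes a smooth inner horizon. It remains to see what lies behind it.

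### 5.1 Regular BH solutions

**Claim 4 (main result).** *Consider a theory in 𝓑 with $u_0$ simple and P′ > 0 for ξ ≥ 0. Its charged black holes are labelled by Q > 0 and θ > 0, with μ = Q cosh θ. Each has a smooth inner horizon, and:*

1. *If θ < Γ, the black hole is regular and all its ends are critical. The end behind the inner horizon has charge Q and mass Q cosh(Γ − θ).*
2. *If θ = Γ, the black hole is regular, and the inner end is AdS₂ with a constant dilaton.*
3. *If θ > Γ, both R and $e^\phi$ diverge behind the inner horizon.*

*In cases 1 and 2, the quantities |R|, |E| and $Qe^{2\phi}$ are bounded by constants that depend only on the theory.*

*Proof.* Write $c_\pm=Q\,e^{\pm(\theta-\Gamma/2)}$, with θ real. We go through the three regions.

*Exterior.* For $\sigma<-\sigma_h$, equation (3.6) gives

$$
Y=2Q\sqrt u\,\sinh(\vartheta+\theta),\qquad J=\coth(\vartheta+\theta). \tag{5.1}
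$$

Because P′ > 0, the function ϑ decreases strictly from ∞ at the horizon to 0 at infinity, where $\vartheta\simeq1/(2\sqrt u)$. For θ < 0, Y vanishes outside the horizon, and for θ = 0 it tends to Q. A black hole therefore has θ > 0. In that case J is bounded, so the end is critical, and

$$
\frac N{N_\infty}=\frac{\sinh^2\theta}{\sinh^2(\vartheta+\theta)}=1-2Q\cosh\theta\;e^{2\phi}+O(e^{4\phi}).
$$

Hence μ = Q cosh θ. This exterior and this relation agree with [8, 9].

*Between the horizons.* For $|\sigma|\le\sigma_h$ the functions $X_\pm$ are non-negative and have no common zero. So Y > 0, and (3.3) is smooth across both horizons.

*Behind the inner horizon.* For $\sigma>\sigma_h$ we use $X_\pm(\sigma)=X_\mp(-\sigma)$ in (3.6) and find

$$
Y=2Q\sqrt u\,\sinh(\vartheta+\Gamma-\theta),\qquad J=-\coth(\vartheta+\Gamma-\theta). \tag{5.2}
$$

As σ grows, ϑ again decreases from ∞ to 0.

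If θ > Γ, then Y vanishes at the finite value of σ where ϑ = θ − Γ. There J diverges, and (3.4) gives $R\simeq-8P'\omega J^2\to-\infty$, since $P'\omega=2P'^2/u>0$. This proves part 3.

If θ < Γ, then (5.2) is the mirror image of the exterior (5.1), with θ replaced by Γ − θ > 0. The end is critical and has the stated mass.

If θ = Γ, then Y → Q and J ≃ −2σ. Equations (3.4) and (3.5) give R → 2 − 4 = −2.

*Bounds and completeness.* The functions Y/Q, R and |E| depend only on σ and θ. They are continuous for θ ∈ [0, Γ], and Y/Q is positive. They are therefore uniformly controlled on compact intervals of σ.

For large |σ|, equations (5.1) and (5.2) give

$$
Y/Q\ge2\sqrt u\,\sinh\vartheta\to1,\qquad |J|\le\coth\vartheta=O(|\sigma|),
$$

uniformly in θ. By (3.3)–(3.5), R and E are uniformly bounded there as well.

Finally, Y = O(|σ|), so $r=\int d\sigma/Y$ covers ℝ. The Lemma gives geodesic completeness. □

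In case 1 the Penrose diagram is the infinite chain of the non-extremal Reissner–Nordström solution, with each timelike singularity replaced by an asymptotically flat infinity. At every end ξ → 0, so the corrections switch off and the fields approach the same vacuum. The central-charge obstruction of [6] does not arise. The bound on $Qe^{2\phi}$ makes the string coupling uniformly small at large charge.

The surface gravity of the outer horizon is $Q\sinh\theta/Y(-\sigma_h)$, which is nonzero for all θ > 0. (The extremality condition of [9] is a different one: in our variables it says that $\dot Y$ vanishes at the horizon.)

### 5.2 The region of theory space

Let 𝓤 be the set of theories in 𝓑 with P′ > 0 for ξ ≥ 0, with W′ > 0 everywhere, and with Γ > 0. By Claim 4, each of them has a two-parameter family of regular black holes with critical ends.

**Claim 5.**

1. *𝓤 is open in the $C^1$ topology.*
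2. *A theory that obeys the two derivative conditions lies in 𝓤 if B ≤ 1, with strict inequality somewhere along the solution.*
3. *Γ is unbounded on 𝓤. Hence every ratio μ/Q > 1 is regular in some theory.*
4. *Every sequence $\epsilon_1,\epsilon_2,\dots$ is the sequence of α′ coefficients of some theory in 𝓤.*

*Proof.* (1) The functions $P'=\tfrac14+B'$ and $W'=B-\xi B'$ are continuous on the circle and depend continuously on B in the $C^1$ norm. Their positivity is thus an open condition. In (3.8) we have $|\log B|\le c/(1+y^2)$, locally uniformly in the theory. So Γ is continuous by dominated convergence.

(2) This is immediate from (3.8).

(3) Fix L ≥ 1. Choose a smooth W with W′ > 0, $W\ge u+\tfrac14$ and $W(-L)=\tfrac18$, equal to $u+\tfrac14$ outside a compact subset of u < 0. Then B ≤ 1 everywhere, and B = 1 for ξ ≥ 0. For $y^2\le\tfrac18$ we have u ≤ −L, so B ≤ 1/(4L). Hence $\Gamma\ge\log(4L)/\sqrt2$.

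(4) The theory just constructed has B = 1 near ξ = 0. By (2.5), the $\epsilon_i$ and the Taylor coefficients of B determine each other. Borel's lemma gives a smooth $b=O(\xi^2)$ with the required Taylor series. Add b(ξ)χ(ξ/δ) to B, where χ is a cutoff equal to one near zero. This term has $C^1$ norm O(δ), so for small δ the theory stays in 𝓤. □

In particular, no computation of finitely many α′ coefficients can exclude a theory from 𝓤.

### 5.3 Two examples

*An exactly solvable family.* Define W as the inverse of the function

$$
u=U(s)=\Big(s-\tfrac14\Big)\Big(1+\frac{\epsilon}{1+s^2}\Big),\qquad 0<\epsilon\le\tfrac13 . \tag{5.3}
$$

A direct computation gives

$$
U'=1+\epsilon\,\frac{1+\frac12s-s^2}{(1+s^2)^2}\ge1-\tfrac54\epsilon,\qquad sU'-U=\tfrac14+\epsilon\,\frac{\frac14+\frac34s^2-2s^3}{(1+s^2)^2}\ge\tfrac14-\tfrac{3\sqrt3}{8}\epsilon .
$$

Both are positive. Therefore W′ = 1/U′ > 0 and P′ = (sU′ − U)/U′ > 0.

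The function $B=(1+s^2)/(1+\epsilon+s^2)=1-\epsilon\xi^2+\dots$ is analytic on the circle. Along the solution $s=y^2$, so (3.8) gives the fields in elementary functions, and

$$
\Gamma=2\int_0^\infty\log\frac{y^4+1+\epsilon}{y^4+1}\,dy=2\sqrt2\,\pi\big[(1+\epsilon)^{1/4}-1\big]>0 . \tag{5.4}
$$

For ε = 1/3, all black holes with 1 < μ/Q < 1.22 are regular with critical ends. As ε → 0, B → 1 with all its derivatives. Arbitrarily small corrections thus resolve the singularity of black holes sufficiently close to μ = Q.

*An entire Lagrangian.* Take

$$
F(M)=-M^2-\tfrac12\,\epsilon^2M^4\,e^{-\epsilon^2M^4},\qquad 0<\epsilon\le\tfrac15 . \tag{5.5}
$$

Its α′ series converges for all M, and $|\epsilon_i|\le\epsilon^i$, in line with the fall-off assumed in [4]. With x = ε|z|,

$$
|F''+2|,\ |\tilde F''-2|\;=\;\tfrac12\epsilon\,\big|12x-44x^3+16x^5\big|\,e^{-x^2}<10\epsilon\le2 .
$$

Here we bounded the positive and negative terms separately, using $xe^{-x^2}<0.43$, $x^3e^{-x^2}<0.41$ and $x^5e^{-x^2}<0.82$.

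So F is strictly concave and $\tilde F$ is strictly convex. It follows that (2.5) defines a theory in 𝓑 with P′ > 0. Also by (2.5),

$$
W'=1+\tfrac12(x^2-2x^4)\,e^{-x^2}\ge1-4e^{-2}>0 .
$$

Finally, G < 0 for z ≠ 0, and

$$
P(f^2)=1+\max_M\,(F-fM),\qquad P(-\tilde f^2)=1+\min_{\tilde M}\,(\tilde F-\tilde f\tilde M).
$$

Comparing with G = 0 gives B < 1 for all finite ξ ≠ 0. By Claim 5 this theory lies in 𝓤. Its regular black holes never leave the domain of convergence of the α′ series.

## 6 Concluding remarks

We have shown that duality-invariant α′ corrections can produce complete, weakly coupled black holes in two dimensions whose ends are all the critical vacuum. Neither tuning nor a multivalued action is needed. Charge is needed, and the admissible charges are fixed exactly by Γ.

Several questions remain.

1. We have not shown that string theory has Γ > 0. For the neutral solution, $e^{2\Gamma}$ is the ratio of the asymptotic values of $g_{tt}$ beyond the singularity and outside the horizon. These values are equal in the geometry of [12]. This suggests that the exact coset would have Γ = 0, like the two-derivative theory, if it could be brought to the form (2.2). That is a heuristic remark and not a result.

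2. As in [6], our theory space consists of reduced actions. We do not claim that its members descend from covariant two-dimensional actions.

3. The inner horizon is a Cauchy horizon. Its stability under time-dependent perturbations cannot be studied with (2.2).

4. In 𝓤 the black holes with θ > Γ remain singular, as does the neutral one. The extremal solution has C = 0, involves only P(0) and P′(0), and is uncorrected.

5. Our notion of regularity refers to geodesics and local invariants. A treatment with string probes would require more than the reduced action.
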